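\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Af}{\mathbb A_f}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\wG}{\widetilde G}
\newcommand{\wU}{\widetilde U}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[Fields of definition of arithmetic varieties]
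{Fields of definition of arithmetic varieties and compact quotients over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the fields over which a commensurability class of arithmetic quotients of a
Hermitian symmetric domain has a member. There is always a smallest such field. It is an
explicit subfield of the reflex field, and its index in the reflex field can be arbitrarily
large. We deduce that every Hermitian symmetric domain, including the complex ball of any
dimension, uniformizes a smooth projective variety over $\Q$. We also characterize the trace
fields of compact arithmetic curves over $\Q$, and show that infinitely many commensurability
classes contain a curve over $\Q$ with good reduction outside $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $D$ be a Hermitian symmetric domain, and let $\Gamma$ be a torsion-free irreducible
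arithmetic lattice of holomorphic automorphisms of $D$. By a theorem of Baily and Borel
\cite{BB}, the quotient $\Gamma\backslash D$ is a smooth quasi-projective variety. It can be
defined over a number field, but that field changes with $\Gamma$. This raises the problem of
finding all fields which occur as $\Gamma$ runs through a commensurability class, and above all
of deciding when $\Q$ occurs.

The theory of canonical models gives a first answer: congruence quotients are defined over
abelian extensions of the \emph{reflex field} $E$. For a Shimura curve, $E$ is the totally real
trace field. For a quotient of a ball of dimension at least $2$, it is a CM field, so it is never
$\Q$. This answer is not optimal. The Klein quartic has trace field $\Q(\cos 2\pi/7)$ and is
defined over $\Q$, as is Hirzebruch's ball quotient attached to the complete quadrangle \cite{Hi}.

For curves, the phenomenon was explained by Doi and Naganuma \cite{DN}. They computed the
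conjugates of a Shimura curve and, under a class number one hypothesis, used automorphisms of the
trace field to descend it. Explicit instances appear in work of Elkies \cite{El}, Sijsling
\cite{Si}, and Demb\'el\'e \cite{Dem}. In higher dimension, the conjugates were predicted by
Langlands and determined in general by Borovoi \cite{Bv} and Milne \cite{M1}; see \cite{MS} for a
concrete description. Guerberoff \cite{Gu} used this to descend many Shimura varieties from $E$ to
its maximal totally real subfield. We know of no earlier result which settles the problem for an
arbitrary class, or which produces a compact quotient over $\Q$ of an arbitrary domain.

In this paper we solve the problem for all classes. In \S 2 we define a subfield $k$ of $E$ in
terms of those symmetries of the Dynkin diagram which lift to the group at every finite prime. Our
main result (Theorem~\ref{main}) is that the class has a member over a field $K$ if and only if $K$
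contains $k$. There is no hypothesis on class numbers or on the type of the group, and noncongruence
lattices are allowed.

The necessity of the condition follows quickly from the theorem of Borovoi and Milne. So does a
descent of the whole Shimura variety, along the lines of Doi and Naganuma; both are treated in \S 3.
Two difficulties remain. The geometric components of the descended variety are permuted by a class
group, and so need not be defined over $k$. Moreover, the descent requires us to divide by a finite
group of automorphisms, which may have fixed points. In \S 4 we remove the first difficulty using
normalizers of Iwahori subgroups, and the second using nonsplit group extensions at auxiliary primes.

Borel \cite{Bo} showed that every $D$ has a compact quotient. In \S 5 we show that this quotient can
be chosen over $\Q$ (Theorem~\ref{borel}), and we make the criterion explicit for curves and for some
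ball quotients. In \S 6 we study the reduction of the resulting curves.

\section{Commensurability classes and the field $k$}

We first fix notation and state the main theorem. Throughout, $\overline\Q\subset\C$, the ring of
finite ad\`eles of $\Q$ is $\Af$, and $G(\Q)^+=G(\Q)\cap G(\R)^+$.

\begin{definition}
An \emph{arithmetic variety} is a quotient $\Gamma\backslash D$ as in the introduction. We do not
require $\Gamma$ to lie in the identity component of the automorphism group of $D$. Two arithmetic
varieties are \emph{commensurable} if they have a common finite \'etale cover.

Commensurability classes correspond bijectively to isomorphism classes of Shimura data $(G,X)$ with
$G$ adjoint and $\Q$-simple (see \cite[\S 3]{M3}). Here $D$ is a connected component $X^+$ of $X$, and
$\Gamma$ is commensurable with an arithmetic subgroup of $G(\Q)^+$. The choice of $X^+$ does not
matter, because $G(\Q)$ permutes the components of $X$ transitively. We denote the class by
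$\mathcal C(G,X)$.
\end{definition}

\begin{definition}
Let $\Delta$ be the Dynkin diagram of $G_{\overline\Q}$. The group $\Aut(\C)$ acts on $\Delta$ through
$\Gal(\overline\Q/\Q)$, and it permutes the connected components transitively. Let $\Out$ be the finite
group of automorphisms of $\Delta$ which commute with this action. It is the group of $\Q$-points of
the group scheme of outer automorphisms of $G$.

The conjugacy class of the Hodge cocharacters $\mu_x$, for $x\in X$, contains a sum of distinct
fundamental coweights. We identify it with the corresponding set of nodes $\mu\subset\Delta$. This
set has one special node in each component belonging to a noncompact factor of $G_\R$, and no other
nodes \cite[\S 1.2]{D}. The reflex field $E$ is the fixed field of the stabilizer of $\mu$ in $\Aut(\C)$.
\end{definition}

\begin{definition}\label{def k}
Let $A\subseteq\Out$ be the group of elements which, for every prime $p$, are induced by an
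automorphism of $G_{\Q_p}$. Define $k=k(G,X)\subseteq E$ by
\begin{equation}
\Aut(\C/k)=\{\tau\in\Aut(\C):\ \tau\mu\in A\mu\}.
\end{equation}
Put
\[
A_1=\{a\in A:\ a\tau\mu=\mu\text{ for some }\tau\in\Aut(\C)\},\qquad
A_0=\{a\in A:\ a\mu=\mu\}.
\]
\end{definition}

\begin{remark}
The actions of $A$ and $\Aut(\C)$ commute. Hence the sets just defined are groups, and all members of
$A\mu$ have the same stabilizer in $\Aut(\C)$. It follows that $E/k$ is Galois. Sending $a$ to
$\tau|_E$, where $a\tau\mu=\mu$, gives an exact sequence
\begin{equation}\label{exact}
1\rightarrow A_0\rightarrow A_1\rightarrow\Gal(E/k)\rightarrow1.
\end{equation}
\end{remark}

\begin{theorem}\label{main}
Let $K$ be a subfield of $\C$. Some variety in $\mathcal C(G,X)$ has a model over $K$ if and only if
$K$ contains $k(G,X)$.
\end{theorem}

\section{Conjugates of Shimura varieties. A theorem of Borovoi and Milne}

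We now prove the necessity in Theorem~\ref{main} and set up the descent. For a compact open subgroup
$U\subset G(\Af)$, let $S_U$ be the complex Shimura variety of level $U$, and put
$S=S(G,X)=\varprojlim S_U$. Since $G$ has trivial center,
\[
S(\C)=G(\Q)\backslash\bigl(X\times G(\Af)\bigr),
\]
with $G(\Af)$ acting on the right \cite[\S 2.1]{D}.

\begin{theorem}\label{BM}
{\rm(Borovoi, Milne; see \cite[II, \S\S 4--5]{M2})}
\begin{itemize}
\item[1.] For $\tau\in\Aut(\C)$ there are a Shimura datum $(G^\tau,X^\tau)$ and isomorphisms
\[
\psi_\tau:G_{\Af}\rightarrow G^\tau_{\Af},\qquad \tau S(G,X)\rightarrow S(G^\tau,X^\tau),
\]
the second being equivariant with respect to the first. The group $G^\tau$ is an inner twist of $G$,
so it has the same diagram $\Delta$. The map $\psi_\tau$ induces the identity on $\Delta$, and the set
of nodes attached to $X^\tau$ is $\tau\mu$.
\item[2.] The varieties $S_U$ have canonical models $M_U$ over $E$, and the action of $G(\Af)$ is
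defined over $E$.
\end{itemize}
\end{theorem}

\begin{proposition}\label{necessity}
If a variety $V$ in $\mathcal C(G,X)$ has a model over $K$, then $k\subseteq K$.
\end{proposition}
\begin{proof}
Let $\tau\in\Aut(\C/K)$. The variety $V$ is commensurable with a component of $S_U$ for small $U$, so
$\tau V$ lies in $\mathcal C(G^\tau,X^\tau)$. Since $\tau V\cong V$, there is an isomorphism
$\phi:(G^\tau,X^\tau)\to(G,X)$. It induces an element $a\in\Out$ with $a\tau\mu=\mu$. The automorphism
$\phi\psi_\tau$ of $G_{\Af}$ also induces $a$, so $a\in A$. Thus $\tau$ fixes $k$.
\end{proof}

For the converse, we need a local-global principle for Shimura data and a rigidity statement.

\begin{lemma}\label{hasse}
Let $(G,X)$ and $(G',X')$ be adjoint Shimura data. Let $d:\Delta\to\Delta'$ be a Galois-equivariant
isomorphism with $d\mu=\mu'$. Assume that for every prime $p$, it is induced by an isomorphism
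$G_{\Q_p}\to G'_{\Q_p}$. Then $d$ is induced by an isomorphism $(G,X)\to(G',X')$.
\end{lemma}
\begin{proof}
The isomorphisms $G\to G'$ inducing $d$ form a $G$-torsor over $\Q$, which has points over every $\Q_p$.
We construct a real point. Choose $x\in X$ and $x'\in X'$. Twisting complex conjugation by the Cartan
involutions $\ad h_x(i)$ and $\ad h_{x'}(i)$ gives compact real forms of $G_\C$ and $G'_\C$. Compact
forms are conjugate, so some isomorphism $\psi:G_\C\to G'_\C$ inducing $d$ carries the first to the
second. The cocharacters $\psi\mu_x$ and $\mu_{x'}$ are conjugate, and both map the unit circle into
the compact form. They are therefore conjugate under that compact group, and we may assume that they
are equal. Then $\psi h_x=h_{x'}$. Undoing the twist shows that $\psi$ is defined over $\R$.

By the Hasse principle for adjoint groups \cite[Theorem 6.22]{PR}, the torsor has a rational point
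$\phi$. It differs from $\psi$ by conjugation by an element of $G'(\R)$, so $\phi(X)=X'$.
\end{proof}

\begin{lemma}\label{rigid}
A $\C$-automorphism $f$ of $S$ which commutes with $G(\Af)$ is the identity.
\end{lemma}
\begin{proof}
The map $f$ induces an automorphism of each $S_U$. The group $G(\Q)$ acts freely and properly
discontinuously on $X\times G(\Af)$, and $X^+$ is simply connected. Hence there are $g\in G(\Af)$ and a
holomorphic map $\varphi:X^+\to X$ with $f[x,1]=[\varphi(x),g]$.

For $q\in G(\Q)^+$ we have $[qx,1]=[x,1]q^{-1}$, and so $[\varphi(qx),g]=[\varphi(x),gq^{-1}]$. This
means that
\[
gqg^{-1}\in G(\Q),\qquad \varphi(qx)=gqg^{-1}\varphi(x).
\]
Since $G(\Q)^+$ is Zariski dense, the automorphism $\ad g$ is defined over $\Q$. As $G$ is adjoint,
$g\in G(\Q)$, and we may assume that $g=1$.

Now $\varphi$ commutes with $G(\Q)^+$, hence with $G(\R)^+$. In particular its differential is
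surjective. Because that differential is complex linear, $h_x(z)$ fixes $\varphi(x)$ and acts on the
tangent space there by the same scalar as $h_{\varphi(x)}(z)$. So $h_x$ and $h_{\varphi(x)}$ agree in
the noncompact factors of $G_\R$. Both are trivial in the compact factors, so $\varphi(x)=x$. The
translates of the points $[x,1]$ exhaust $S(\C)$, and the lemma follows.
\end{proof}

\begin{definition}
Let $\wG$ be the group of automorphisms $\theta$ of $G_{\Af}$ whose components at all primes induce one
and the same element $a(\theta)\in A_1$. The kernel of $\theta\mapsto a(\theta)$ is $G(\Af)$, acting by
conjugation. Put
\[
P=\{(\tau,\theta)\in\Aut(\C)\times\wG:\ a(\theta)\tau\mu=\mu\}.
\]
This is a subgroup of $\Aut(\C)\times\wG$.
\end{definition}

\begin{proposition}\label{action}
For each $(\tau,\theta)\in P$ there is a unique $\tau$-semilinear automorphism $f$ of $S$ such that
\begin{equation}\label{equivariance}
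f(sg)=f(s)\theta(g)\qquad(s\in S(\C),\ g\in G(\Af)).
\end{equation}
These maps define an action of $P$ on $S$. An element $(1,\ad g)$ acts as translation by $g^{-1}$, and
the subgroup $\Aut(\C/E)\times1$ acts through the canonical model.
\end{proposition}
\begin{proof}
Uniqueness follows from Lemma~\ref{rigid}, and it implies the last two sentences.

For existence, regard $a(\theta)$ as a map from the diagram of $G^\tau$ to that of $G$. It carries
$\tau\mu$ to $\mu$, and it is induced at every prime by $\theta\psi_\tau^{-1}$. By Lemma~\ref{hasse}, it
is induced by an isomorphism $\phi:(G^\tau,X^\tau)\to(G,X)$. Composing $S(\phi)$ with the isomorphism of
Theorem~\ref{BM} gives a $\tau$-semilinear map which satisfies \eqref{equivariance} with $\phi\psi_\tau$
in place of $\theta$. Finally $\theta=(\ad g)\phi\psi_\tau$ for some $g\in G(\Af)$, and we compose with
translation by $g^{-1}$.
\end{proof}

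\begin{corollary}\label{descent}
Let $\wU\subset\wG$ be a subgroup which surjects onto $A_1$, and assume that $U=\wU\cap G(\Af)$ is compact
and open. Then $A_1$ acts on $M_U$, semilinearly with respect to \eqref{exact}. The quotient $M_U/A_1$ is a
model over $k$ of $S_U/A_0$.
\end{corollary}
\begin{proof}
The group $\{(\tau,\theta)\in P:\theta\in\wU\}$ acts on $S_U=S/U$. It is an extension of $A_1$ by
$\Aut(\C/E)\times U$. Here $U$ acts trivially and $\Aut(\C/E)$ acts through the model $M_U$, so we obtain the
action of $A_1$ on $M_U$. Since $M_U$ is quasi-projective, the quotients exist. Galois descent gives
$(M_U/A_1)\otimes_kE=M_U/A_0$.
\end{proof}

\section{Choice of the level}

It remains to choose $\wU$ so that $S_U/A_0$ is connected and $X^+\to S_U/A_0$ is unramified.

\begin{definition}
Extend $G$ to a reductive group scheme over $\Z[1/N]$, and call the primes not dividing $N$ \emph{good}. For
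good $p$, the group $G_{\Z_p}$ is quasi-split. Fix a pinning of it. Then $\Out$ acts by pinned automorphisms,
and we regard $G(\Z_p)\rtimes A_1$ as a group of automorphisms of $G_{\Z_p}$.

If $G_{\Z_p}$ is split, let $T$ be the torus of the pinning. Since $G$ is adjoint, the fundamental coweights
identify $T(\F_p)$ with $(\F_p^\times)^\Delta$, and $\Out$ permutes the coordinates.
\end{definition}

\begin{lemma}\label{nonsplit}
Let $a\in A_0$ have prime order $r$. There are infinitely many good primes $l$ for which $G_{\Z_l}$ is split
and there is a subgroup $J\subseteq T(\F_l)\rtimes A_1$ with the following properties.
\begin{itemize}
\item[1.] The group $J$ surjects onto $A_1$.
\item[2.] No element of order $r$ in $J$ maps to $a$.
\end{itemize}
\end{lemma}
\begin{proof}
Take any good prime $l\equiv1\pmod{4r}$ whose Frobenius acts trivially on $\Delta$.

Assume first that there is an $A_1$-orbit $\Omega\subseteq\Delta$ on which $a$ acts nontrivially, and on which
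the image $\bar A$ of $A_1$ in the permutation group acts freely. Let $C\subseteq\bar A$ be generated by the image
of $a$. The subgroup $M=\mu_r(\F_l)^\Omega$ of $T(\F_l)$ is the $\bar A$-module coinduced from $\Z/r$ on the trivial
subgroup. Thus $H^2(\bar A,M)=0$, and $M$ contains the module $M_0$ coinduced from the trivial $C$-module $\Z/r$.
Shapiro's isomorphism
\[
H^2(\bar A,M_0)\cong H^2(C,\Z/r)\neq0
\]
factors through restriction to $C$. So there is an extension of $\bar A$ by $M_0$ which does not split over $C$. Its
pushout to $M$ splits, so it embeds in $M\rtimes\bar A$. We take for $J$ its inverse image in $M\rtimes A_1$.

We next look for $\Omega$. An element of $\Out$ which preserves one component of $\Delta$ preserves all of them,
and is determined by its action on any one. Let $\Out'$ be the normal subgroup formed by these elements. If the
components are not of type $D_4$, some node has trivial stabilizer in the automorphism group of its component. That
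node has trivial stabilizer in $\Out$, and we take its orbit.

Suppose that the components are of type $D_4$. If $a\notin\Out'$, take the orbit of a central node. If $a\in\Out'$,
then $a$ fixes each node of $\mu$. These are end nodes, so $a$ is a transposition and $\Out'$ has order $2$ or $6$. If
the order is $2$, a node moved by $a$ has trivial stabilizer in $\Out$, and we take its orbit.

In the remaining case $\Out'\cong S_3$, and we construct $J$ directly. Conjugation gives a homomorphism
$\Out\to\Aut(S_3)=S_3$. Composing with the sign gives a character $\epsilon$ with $\epsilon(a)=-1$. Let
$\lambda:\F_l^\times\to T(\F_l)$ be the diagonal embedding, and put
\[
J=\{\lambda(z)b:\ b\in A_1,\ z^2=\epsilon(b)\}.
\]
This group surjects onto $A_1$, and every element above $a$ has square $\lambda(-1)\neq1$.
\end{proof}

\begin{proposition}\label{level}
There is a group $\wU$ as in Corollary~\ref{descent} with the following properties.
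\begin{itemize}
\item[1.] The group $U$ acts freely on $S(\C)$.
\item[2.] The group $A_0$ acts freely on $S_U(\C)$.
\item[3.] The variety $S_U$ is connected.
\end{itemize}
\end{proposition}
\begin{proof}
Choose a good prime $l_0\geq3$. For each $a\in A_0$ of prime order, choose $l_a$ and $J_a$ by Lemma~\ref{nonsplit}.
Take all these primes distinct, and call their set $\Sigma_0$. Let $\Sigma$ be a finite set of primes, disjoint from
$\Sigma_0$ and containing the primes dividing $N$. Define groups $\wU_p$ of automorphisms of $G_{\Q_p}$ as follows.
\begin{itemize}
\item For $p=l_0$, take $\ker\bigl(G(\Z_p)\to G(\F_p)\bigr)\rtimes A_1$.
\item For $p=l_a$, take the inverse image of $J_a$ in $G(\Z_p)\rtimes A_1$.
\item For $p\in\Sigma$, fix an Iwahori subgroup of $G(\Q_p)$. Take all automorphisms which preserve it and induce an
element of $A_1$.
\item For all other $p$, take $G(\Z_p)\rtimes A_1$.
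\end{itemize}
Each $\wU_p$ surjects onto $A_1$. For $p\in\Sigma$, this follows from the definition of $A$ and the conjugacy of Iwahori
subgroups. Hence
\[
\wU=\{\theta\in\wG:\ \theta_p\in\wU_p\text{ for all }p\}
\]
surjects onto $A_1$. Its intersection with $G(\Af)$ is a compact open subgroup $U=\prod U_p$. For $p\in\Sigma$, the group
$U_p$ is the normalizer of the chosen Iwahori subgroup.

\medskip\noindent
1. If $u\in U$ fixes $[x,g]$, then $gug^{-1}$ is an element of $G(\Q)$ fixing $x$. It lies in a compact subgroup of the
full adelic group, so it has finite order. Since $U_{l_0}$ is torsion-free, it is trivial.

\medskip\noindent
2. Otherwise some $a\in A_0$ of prime order $r$ has a fixed point on $S_U$. Then there is $\theta\in\wU$ above $a$ such that
$(1,\theta)$ fixes a point of $S(\C)$. The element $\theta^r\in U$ fixes that point too, so $\theta^r=1$ by part 1. The image
of $\theta$ in $J_a$ then contradicts Lemma~\ref{nonsplit}.

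\medskip\noindent
3. Parts 1 and 2 hold for every $\Sigma$. We show that part 3 holds once $\Sigma$ is large enough. Let $G^{sc}$ be the simply
connected cover of $G$, and let $\Pi$ be the cokernel of $G^{sc}(\Af)\to G(\Af)$. This is an abelian group. By strong
approximation \cite[Theorem 7.12]{PR}, the finite set
\[
\pi_0(S_U)=G(\Q)^+\backslash G(\Af)/U
\]
is the quotient of $\Pi$ by the images of $G(\Q)^+$ and $U$. The group $G^{sc}(\Q_p)$ acts transitively on the Iwahori
subgroups. So for $p\in\Sigma$, the groups $U_p$ and $G(\Q_p)$ have the same image in $\Pi$. In particular, enlarging $\Sigma$
can only enlarge the image of $U$.

Start with any $\Sigma$. By weak approximation for adjoint groups \cite[Theorem 7.8]{PR}, the group $G(\Q)^+$ is dense in
$\prod_{p\in\Sigma_0}G(\Q_p)$. Hence each double coset has a representative which is trivial at the primes of $\Sigma_0$ and at
almost all other primes. Add to $\Sigma$ the finitely many primes at which one of these representatives is nontrivial. For the
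new group $U$, the images of $G(\Q)^+$ and $U$ generate $\Pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Necessity is Proposition~\ref{necessity}. For sufficiency, choose $\wU$ by Proposition~\ref{level}. By parts 1 and 3, the variety
$S_U$ belongs to $\mathcal C(G,X)$. By part 2, so does its finite \'etale quotient $S_U/A_0$. This quotient has a model over $k$ by
Corollary~\ref{descent}.
\end{proof}

\section{Some arithmetic varieties over $\Q$}

We now compute $k$ in several cases, beginning with the refinement of Borel's theorem.

\begin{theorem}\label{borel}
Let $D$ be a Hermitian symmetric domain. There is a smooth, projective, geometrically connected variety over $\Q$ whose complex
points have universal cover $D$. If $D$ is irreducible, such varieties occur in infinitely many commensurability classes.
\end{theorem}
\begin{proof}
Taking products, we may assume that $D$ is irreducible. Let $H_D$ be the associated simple adjoint real group. It is an inner form
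of its compact form, and complex conjugation acts on its diagram by the opposition involution.

Let $p\geq5$ be a prime and put $F=\Q(\zeta_p+\zeta_p^{-1})$. Put $L=F$ if the opposition involution is trivial, and $L=\Q(\zeta_p)$
otherwise. Let $H^*$ be the quasi-split adjoint group over $F$, of the same absolute type as $H_D$, which is split by $L$ and on whose
diagram complex conjugation acts by that involution. Let $v_0$ be the prime of $F$ above $p$.

We use two results of Kottwitz \cite[Theorem 1.2, Proposition 2.6]{Kt}. First, for an adjoint group $H$ over a $p$-adic field, the
first Galois cohomology set is functorially in bijection with the Galois coinvariants of $\pi_1(H)$. Second, the sequence
\[
H^1(F,H^*)\rightarrow\bigoplus_vH^1(F_v,H^*)\rightarrow\pi_1(H^*)_{\Gal(L/F)}
\]
is exact. Since $v_0$ does not split in $L$, the term at $v_0$ maps onto the last group. We may therefore prescribe the local classes away
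from $v_0$. We obtain an inner form $H$ of $H^*$ which is $H_D$ at one real place, compact at the other real places, and quasi-split at
all finite places other than $v_0$.

Put $G=\Res_{F/\Q}H$ and $G^*=\Res_{F/\Q}H^*$, and let $X$ be given by $D$. Since $F\neq\Q$, the group $G$ is anisotropic, so the
varieties in $\mathcal C(G,X)$ are projective.

The action of $\Aut(\C)$ on $\Delta$ factors through the abelian group $\Gal(L/\Q)$. So each $\tau\in\Aut(\C)$ acts as an element
$a_\tau\in\Out$. We claim that $a_\tau\in A$. At primes other than $p$, the group $G$ is quasi-split, and $a_\tau$ lifts to a pinned
automorphism. At $p$, it lifts if and only if it fixes the class of $G$ in
\[
H^1(\Q_p,G^*)\cong\pi_1(G^*)_{\Gal(\overline\Q_p/\Q_p)}.
\]
But $p$ is totally ramified in $L$. Thus $a_\tau$ acts on $\pi_1(G^*)$ as an element of the decomposition group, and it acts trivially on
the coinvariants. This proves the claim.

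It follows that $\tau\mu\in A\mu$ for all $\tau$, so $k=\Q$ and Theorem~\ref{main} applies. Different primes $p$ give different fields $F$,
hence different classes.
\end{proof}

\begin{definition}
A commensurability class of arithmetic curves has $G=\Res_{F/\Q}\PGL_1(B)$. Here $F\subset\R$ is totally real, and $B$ is a quaternion
algebra over $F$ which is split at the given real place and ramified at the others. We call $F$ the \emph{trace field} of the class.
\end{definition}

\begin{corollary}\label{curves}
For arithmetic curves we have the following.
\begin{itemize}
\item[1.] The field $k$ is the subfield of $F$ fixed by those automorphisms of $F$ which preserve the set of finite primes ramified in $B$.
\item[2.] A totally real field $F$ is the trace field of a compact arithmetic curve over $\Q$ if and only if $F/\Q$ is Galois and some
rational prime has an odd number of primes of $F$ above it.
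\end{itemize}
\end{corollary}
\begin{proof}
1. The diagram $\Delta$ is the set of embeddings of $F$, the set $\mu$ consists of the given embedding, and $\Out=\Aut(F)$. A quaternion
algebra over a local field is determined by whether it is split. So $A$ is the stated group, and $k=F^A$.

\noindent
2. By part 1, we have $k=\Q$ exactly when $F/\Q$ is Galois and the set $R$ of finite ramified primes is Galois-stable. A finite set $R$ arises
from some $B$ exactly when $\#R+[F:\Q]$ is odd. If $[F:\Q]$ is even, a stable set of odd size exists exactly when some orbit has odd size. If
$[F:\Q]$ is odd, every orbit has odd size, and we take $R$ to be the union of two orbits. In both cases $B$ is a division algebra, so the curves
are compact.
\end{proof}

\begin{corollary}\label{balls}
Let $n\geq2$ be even and let $L\subset\C$ be a CM field. Take a Hermitian form over $L$ of signature $(n,1)$ at the given place and definite at
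the others. The associated class of quotients of the $n$-ball has $k=L^{\Aut(L)}$. In particular, it has a member over $\Q$ if and only if $L/\Q$
is Galois.
\end{corollary}
\begin{proof}
The end nodes of $\Delta$ are the embeddings of $L$, the set $\mu$ consists of the given embedding or its complex conjugate, and $\Out=\Aut(L)$.
The unitary group of a Hermitian form of odd rank is quasi-split at every finite place. Hence $A=\Out$.
\end{proof}

\section{Reduction of arithmetic curves}

The level in \S 4 involves auxiliary primes over which we have no control. For curves, a more careful choice also controls the reduction.

\begin{definition}
Let $F\neq\Q$ be a Galois extension of $\Q$ of odd degree; it is totally real. Let $B$ be the quaternion algebra ramified exactly at all real places
but one. Then $A_1=\Gal(F/\Q)$, $A_0=1$, and
\[
\wG=\PGL_2(F\otimes\Af)\rtimes\Gal(F/\Q).
\]
For a Galois-stable compact open subgroup $U=\prod U_\p$, apply Corollary~\ref{descent} to $U\rtimes\Gal(F/\Q)$. We obtain a smooth projective curve
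$V_U$ over $\Q$ with $V_U\otimes F=M_U$.
\end{definition}

\begin{remark}\label{facts}
We will use the following known facts.
\begin{itemize}
\item[1.] The determinant identifies $\pi_0(S_U)$ with the quotient of $(F\otimes\Af)^\times$ by the squares, the totally positive elements of $F$,
and $\det U$.
\item[2.] If $U_\p=\PGL_2(\mathcal O_\p)$, then $M_U$ has good reduction at $\p$. Indeed, it is a quotient by a finite group of one of the curves for
which Carayol \cite{C1} constructs smooth proper models. A quotient of a smooth relative curve over a discrete valuation ring by a finite group is
smooth \cite[Notes on Chapters 8 and 10]{KM}.
\item[3.] Suppose that every $U_\p$ contains an Iwahori subgroup. Then the automorphic representations contributing to $H^1(M_U)$ have Iwahori-fixed
vectors everywhere. By local-global compatibility \cite{C2}, the inertia group at $\p$ acts unipotently on the $l$-adic cohomology for $\p\nmid l$.
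\end{itemize}
\end{remark}

\begin{theorem}\label{three}
For every $n\geq1$ there is a compact arithmetic curve over $\Q$ with good reduction outside $3$ whose trace field is the maximal real subfield of
$\Q(\zeta_{3^{n+1}})$. These curves are pairwise incommensurable.
\end{theorem}
\begin{proof}
Let $F$ be this field, of degree $3^n$. The class number of $\Q(\zeta_{3^{n+1}})$ is odd \cite{IN}, and this field is ramified over $F$ above $3$. Hence
$F$ has no quadratic extension unramified at all finite primes, so its narrow class number is odd.

Let $\p$ be the prime of $F$ above $3$. Let $U_\p$ be generated by $w=\mathrm{diag}(1,-1)$ and the kernel of
$\PGL_2(\mathcal O_\p)\to\PGL_2(\mathcal O_\p/3)$. This kernel is torsion-free and has index $2$ in $U_\p$. Put $U_\q=\PGL_2(\mathcal O_\q)$ for $\q\neq\p$.
Then $U$ is Galois-stable. The residue field at $\p$ is $\F_3$, so $\det w=-1$ generates $\mathcal O_\p^\times$ modulo squares. By Remark~\ref{facts},
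$S_U$ is connected.

We show that $\Gamma=G(\Q)^+\cap U$ is torsion-free. Represent $\gamma\in\Gamma$ by an element of $B^\times$. Its reduced norm is totally positive and has
even valuation everywhere. Since the narrow class number is odd, this norm is a square in $F$. As $-1$ is not a square in $F_\p$, the element $\gamma$ lies in
the torsion-free kernel above.

Thus $V_U$ is an arithmetic curve. It has good reduction over $F$ away from $\p$. The extension $F/\Q$ is unramified outside $3$, and minimal regular models
commute with unramified base change. So $V_U$ has good reduction outside $3$. The last assertion holds because the trace fields differ.
\end{proof}

For the next result we bound the ramification in a tame tower by killing powers of the inertia generators, as in work of Hajir and Maire \cite{HM}.

\begin{theorem}\label{cubic}
Put $m=7\cdot13\cdot19\cdot31\cdot37\cdot43$ and $K=\Q(\sqrt[3]{m})$. For every $n\geq1$ there is a compact arithmetic curve over $\Q$, with trace field of degree
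$3^n$, which has semistable reduction at every prime of $K$.
\end{theorem}
\begin{proof}
The six primes dividing $m$ are congruent to $1$ modulo $3$. The Galois group of the maximal pro-$3$ extension of $\Q$ unramified outside $m$ has a minimal
presentation with six inertia generators and six relations \cite[\S 11.4]{Ko}. Add the cubes of the generators as relations; they have Zassenhaus degree $3$. The
polynomial $1-6t+6t^2+6t^3$ equals $-1/9$ at $t=1/3$. So the quotient is infinite by the Golod--Shafarevich inequality \cite[\S\S 2--3]{Er}.

Hence there is a Galois extension $F/\Q$ of degree $3^n$, unramified outside $m$, with all ramification indices dividing $3$. Each prime dividing $m$ is totally and
tamely ramified in $K$. By Abhyankar's lemma, $FK/K$ is unramified at all finite primes.

Choose a finite set of rational primes such that the primes of $F$ above them generate the narrow class group. Let $U'_\p$ be the normalizer of the standard Iwahori
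subgroup at these primes, and $\PGL_2(\mathcal O_\p)$ elsewhere. Then $S_{U'}$ is connected. Let $\gamma_1,\dots,\gamma_s$ represent the conjugacy classes of elements of
prime order in $G(\Q)^+\cap U'$. A lift of $\gamma_i$ to $B^\times$ generates a quadratic extension $L_i/F$. Choose a prime $\q_i$ of $F$ which is inert in $L_i$, whose
residue characteristic $q_i$ has not been used and does not divide the order of $\gamma_i$. Let $U$ be obtained from $U'$ by taking the standard Iwahori subgroup at all
primes above the $q_i$. Then $U$ is Galois-stable and $\det U=\det U'$, so $S_U$ is connected.

An element of finite order prime to $q_i$ in the Iwahori subgroup at $\q_i$ is conjugate to a diagonal element. No conjugate of $\gamma_i$ has this property, since $\q_i$ is
inert in $L_i$. So $G(\Q)^+\cap U$ is torsion-free, and $V_U$ is an arithmetic curve.

By Remark~\ref{facts}, the inertia groups of $FK$ act unipotently on its first cohomology. These are also the inertia groups of $K$. The curve has genus at least $2$, so it is
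semistable over $K$ by Grothendieck's criterion and \cite[Theorem 2.4]{DM}.
\end{proof}

\begin{remark}
The primes of bad reduction in Theorem~\ref{cubic} depend on $n$, and we have not been able to keep them in a fixed set. One obstacle is that the auxiliary primes must generate
the narrow class group of $F$ modulo squares, and we have no control over this group in the tower.
\end{remark}

\begin{thebibliography}{Dem}

\bibitem[BB]{BB} W. L. Baily and A. Borel, \emph{Compactification of arithmetic quotients of bounded symmetric domains},
Ann. of Math. \textbf{84} (1966).

\bibitem[Bo]{Bo} A. Borel, \emph{Compact Clifford--Klein forms of symmetric spaces}, Topology \textbf{2} (1963).

\bibitem[Bv]{Bv} M. Borovoi, \emph{Langlands' conjecture concerning conjugation of connected Shimura varieties},
Selecta Math. Soviet. \textbf{3} (1983/84).

\bibitem[C1]{C1} H. Carayol, \emph{Sur la mauvaise r\'eduction des courbes de Shimura}, Compositio Math. \textbf{59} (1986).

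\bibitem[C2]{C2} H. Carayol, \emph{Sur les repr\'esentations $l$-adiques associ\'ees aux formes modulaires de Hilbert},
Ann. Sci. \'Ecole Norm. Sup. \textbf{19} (1986).

\bibitem[D]{D} P. Deligne, \emph{Vari\'et\'es de Shimura: interpr\'etation modulaire, et techniques de construction de
mod\`eles canoniques}, Proc. Sympos. Pure Math. \textbf{33}, part 2, Amer. Math. Soc., 1979.

\bibitem[DM]{DM} P. Deligne and D. Mumford, \emph{The irreducibility of the space of curves of given genus},
Publ. Math. IH\'ES \textbf{36} (1969).

\bibitem[Dem]{Dem} L. Demb\'el\'e, \emph{An intriguing hyperelliptic Shimura curve quotient of genus 16},
Algebra Number Theory \textbf{14} (2020).

\bibitem[DN]{DN} K. Doi and H. Naganuma, \emph{On the algebraic curves uniformized by arithmetical automorphic functions},
Ann. of Math. \textbf{86} (1967).

\bibitem[El]{El} N. D. Elkies, \emph{Shimura curves for level-3 subgroups of the $(2,3,7)$ triangle group, and some other
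examples}, Lecture Notes in Comput. Sci. \textbf{4076}, Springer, 2006.

\bibitem[Er]{Er} M. Ershov, \emph{Golod--Shafarevich groups: a survey}, Internat. J. Algebra Comput. \textbf{22} (2012).

\bibitem[Gu]{Gu} L. Guerberoff, \emph{Complex conjugation and Shimura varieties}, Algebra Number Theory \textbf{11} (2017).

\bibitem[HM]{HM} F. Hajir and C. Maire, \emph{Unramified subextensions of ray class field towers}, J. Algebra \textbf{249} (2002).

\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, in Arithmetic and Geometry II,
Progr. Math. \textbf{36}, Birkh\"auser, 1983.

\bibitem[IN]{IN} H. Ichimura and S. Nakajima, \emph{On the 2-part of the class numbers of cyclotomic fields of prime power
conductors}, J. Math. Soc. Japan \textbf{64} (2012).

\bibitem[KM]{KM} N. M. Katz and B. Mazur, \emph{Arithmetic Moduli of Elliptic Curves}, Princeton Univ. Press, 1985.

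\bibitem[Ko]{Ko} H. Koch, \emph{Galois Theory of $p$-Extensions}, Springer, 2002.

\bibitem[Kt]{Kt} R. Kottwitz, \emph{Stable trace formula: elliptic singular terms}, Math. Ann. \textbf{275} (1986).

\bibitem[M1]{M1} J. S. Milne, \emph{The action of an automorphism of $\C$ on a Shimura variety and its special points},
in Arithmetic and Geometry I, Progr. Math. \textbf{35}, Birkh\"auser, 1983.

\bibitem[M2]{M2} J. S. Milne, \emph{Canonical models of (mixed) Shimura varieties and automorphic vector bundles},
in Automorphic Forms, Shimura Varieties, and $L$-functions I, Academic Press, 1990.

\bibitem[M3]{M3} J. S. Milne, \emph{Shimura varieties and moduli}, in Handbook of Moduli II, International Press, 2013.

\bibitem[MS]{MS} J. S. Milne and J. Suh, \emph{Nonhomeomorphic conjugates of connected Shimura varieties},
Amer. J. Math. \textbf{132} (2010).

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

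\end{thebibliography}

\end{document}
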